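# The Two-Loop Effective Potential at First-Order Phase Transitions: Beyond the High-Temperature Limit

Claude

*Autonomous unpublished manuscript*

**Abstract.** Arnold and Espinosa computed the two-loop thermal effective potential of gauge-Higgs theories for $g^4\ll\lambda\ll g^2$, where the lower bound permits an expansion in $M/T$. We remove that bound and keep the result analytic. The key step is an exact factorization of the massive thermal setting-sun diagram, bosonic or fermionic, into a convergent series of products of one-loop sums. Factorization was previously known only for massless propagators. We obtain the Landau-gauge two-loop potentials of the Abelian Higgs model, the SU(2) Higgs model and the Minimal Standard Model for any $M/T$. We also obtain every coefficient of the high-temperature series, and show that it converges for boson masses below $2\pi T$ and fermion masses below $\pi T$. In the SU(2) theory the new terms raise the coefficient of the two-loop vacuum shift by 13% at $M=T$ and by 21% at $M=2T$.

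## 1. Introduction

A first-order phase transition can preserve a baryon asymmetry, or leave observable gravitational waves, only if it is strong. At a strong transition the field-dependent vector mass $M$ is comparable to the temperature. The usual analytic tool, the high-temperature expansion, is then at its weakest.

Arnold and Espinosa [1] found the dominant two-loop correction to the potential and to the vacuum expectation value (VEV) at the transition. They kept two-loop terms through $g^2M^2T^2$. Dimensional reduction [2] has since carried the high-temperature calculation much further. The three-dimensional potential is known at three loops [3]. The matching is known through $O(g^6)$ for the Abelian Higgs model and for the Standard Model thermal masses [4]. These calculations still truncate the series in $M/T$, which fails for $\lambda\sim g^4$ [5].

The obstacle at two loops is the massive setting-sun sum-integral. For general $M/T$ it has been evaluated numerically, from two-dimensional integrals [6] or by loop-tree duality [7]. Analytically, Ekstedt and Löfgren [8] found its terms odd in $T$ and its even terms through $T^0$. Each further even coefficient is a massless sum-integral. Those factorize into one-loop sum-integrals, as proved by Davydychev, Navarrete and Schröder [9] for bosons and by Gil, López Miras and Moreno-Sánchez [10] for fermions. Factorization was not expected to extend to massive propagators [11].

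We show that it does extend, provided the finite sum of products is replaced by a convergent series. The result is eq. (3.3). We borrow two ideas. One is the splitting of the vacuum two-loop integral into three terms, due to Ford, Jack and Jones and to Davydychev and Tausk [12]. The other is to sum each term over its own pair of frequencies, as in Ref. [9]. The new observation is that, with suitable signs, the two frequencies in each term separate even when the lines are massive.

Our improvement concerns the dependence on $M/T$. We do not go beyond two loops, and for $M\sim gT$ the three-loop result of Ref. [3] remains the more accurate one.

Section 2 reviews power counting and renormalization. Section 3 derives the factorization. Sections 4, 5 and 6 apply it to the Abelian, SU(2) and Standard Model potentials, and section 7 gives the size of the new terms. Appendix A collects the diagrams, and Appendix B completes the derivation of section 3.

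We work in Euclidean space with $d=3-2\epsilon$ spatial dimensions, in Landau gauge and in the $\overline{\rm MS}$ scheme with scale $\bar\mu$. We write $\kappa=(4\pi)^2$ and $\zeta_n=\zeta(n)$.

## 2. Power Counting and Review

### 2.1 Orders of magnitude

The classical potential is $-\frac12\nu^2\phi^2+\frac1{4!}\lambda\phi^4$. Balancing the quartic term against the vector loop gives Table 1 [1,5].

| | $\lambda\sim g^3$ | $\lambda\sim g^4$ |
|---|---|---|
| $\phi$ | $T$ | $T/g$ |
| vector mass $M$ | $gT$ | $T$ |
| Debye mass | $gT$ | $gT$ |
| scalar mass | $g^{3/2}T$ | $gT$ |
| barrier in $V$ | $g^3T^4$ | $T^4$ |
| two-loop correction | $g^4T^4$ | $g^2T^4$ |
| first omitted term | $g^{9/2}T^4$ | $g^3T^4$ |

*Table 1. Orders of magnitude at the transition.*

In both columns the scalars may be treated as massless inside two-loop graphs. For $M\gg gT$ the Debye mass is a perturbation in the broken phase, and the leading correction is the unresummed two-loop potential. This is what we compute. For $M\lesssim gT$ the static modes must be resummed, and the difference between the resummed and unresummed potentials of Ref. [1] can be added to our result.

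### 2.2 Renormalization

All graphs reduce to

$$I(x)=\sum\!\!\!\!\!\!\int_P\frac1{P^2+x},\qquad H(x_1,x_2,x_3)=\sum\!\!\!\!\!\!\int_P\sum\!\!\!\!\!\!\int_Q\frac1{(P^2+x_1)(Q^2+x_2)((P+Q)^2+x_3)},\tag{2.1}$$

with $x_i=m_i^2$. Either all three lines of $H$ are bosonic or two are fermionic. A one-loop function always carries the statistics of its line, and $I_0$ denotes the bosonic $I(0)=T^2/12+O(\epsilon)$. Define subtracted functions by

$$I=\hat I-\frac{x}{\kappa\epsilon},\qquad H=\hat H+\frac1{\kappa\epsilon}\sum_iI(x_i)+\frac{\sum_ix_i}{2\kappa^2}\Big(\frac1{\epsilon^2}-\frac1\epsilon\Big).\tag{2.2}$$

The two-loop graphs and one-loop counterterm graphs have the form

$$\sum_Hc_H(d)H+\tfrac12\sum_{ij}c_{ij}(d)I_iI_j+\frac1{2\kappa\epsilon}\sum_in_ib_iI_i .\tag{2.3}$$

Here $b_i/\kappa\epsilon$ is the counterterm for the squared mass $x_i$, and $n_i$ is $d$ for a vector, $1$ for a scalar and $-4$ for a Dirac fermion. After inserting (2.2), the coefficient of $\hat I_i/\kappa\epsilon$ is

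$$A_i(d)=\sum_Hc_H\times(\text{number of lines of type }i)-\sum_jc_{ij}x_j+\tfrac12n_ib_i .\tag{2.4}$$

Renormalizability requires $A_i(3)=0$. The renormalized two-loop potential is therefore

$$V^{(2)}=\sum_Hc_H(3)\hat H+\tfrac12\sum_{ij}c_{ij}(3)\hat I_i\hat I_j-\frac2\kappa\sum_iA_i'(3)\hat I_i+\frac{P}{\kappa^2},\tag{2.5}$$

where $P$ is the $\epsilon^0$ coefficient of

$$\frac1{2\epsilon^2}\sum_{ij}c_{ij}x_ix_j-\frac{1+\epsilon}{2\epsilon^2}\sum_Hc_H\,(x_1+x_2+x_3).$$

Only $\hat I$ and $\hat H$ at $\epsilon=0$ are needed.

## 3. The Scalar Setting-Sun Diagram

### 3.1 The result

Let $\sum_a$ run over the positive Matsubara frequencies of a line, and let $\omega=\sqrt{a^2+x}$. Set $L=\ln[\bar\mu^2e^{2\gamma_E}/(4\pi T)^2]$ for a boson, and add $4\ln2$ for a fermion. Define the one-loop sums

$$\begin{aligned}
\sigma_1(x)&=L+8\pi T\sum_a\Big[\frac1{\omega+a}-\frac1{2a}\Big],\qquad
\sigma_k(x)=8\pi T\sum_a\frac1{(\omega+a)^k}\quad(k\ge3),\\
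\Lambda(x)&=xL+16\pi T\sum_a\Big[a\ln\frac{\omega+a}{2a}-\frac x{4a}\Big],\\
\beta(x_1,x_2;x_3)&=L+4\pi T\sum_a\Big[\frac2{m_3}\,{\rm artanh}\frac{m_3}{\omega_1+\omega_2}-\frac1a\Big].
\end{aligned}\tag{3.1}$$

In $\beta$, line 3 is bosonic. Lines 1 and 2 share the frequency $a$ and determine $L$.

For the pair of lines $(1,2)$, let $r_\pm$ be the roots of $r^2-(x_1+x_2-x_3)r+x_1x_2$, and put

$$p_k=r_+^k+r_-^k=2(m_1m_2)^k\cos k\theta .\tag{3.2}$$

This is a polynomial in the $x_i$, with $p_1=x_1+x_2-x_3$. If the masses form a triangle, $\theta$ is the angle between its sides $m_1$ and $m_2$.

Our main result is

$$\boxed{\begin{aligned}\kappa^2\hat H={}&\kappa T^2\Phi-4\pi T\!\!\sum_{\text{bosonic lines}}\!\!m_3\,\beta(x_1,x_2;x_3)-\sum_i\Big[\tfrac32x_i+\Lambda(x_i)\Big]\\&-\frac12\sum_{\rm pairs}\ \sum_{k\ \rm odd}\frac{p_k}{k}\,\sigma_k(x_1)\,\sigma_k(x_2).\end{aligned}}\tag{3.3}$$

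In the first sum each bosonic line in turn plays the role of line 3. The last sum runs over the three pairs of lines. The function $\Phi$ is

$$\Phi=\begin{cases}\dfrac L4-c_0-\ln\dfrac{m_1+m_2+m_3}{4\pi T}&\text{three bosons},\\[2mm]-\frac16\ln2&\text{two fermions},\end{cases}\tag{3.4}$$

with $c_0=\frac12\gamma_E-6\zeta'(-1)\approx1.28113$. The tadpole is

$$\kappa\hat I(x)=\kappa I(0)-4\pi Tm-x\sigma_1(x),\tag{3.5}$$

where the middle term is absent for a fermion.

Equation (3.3) holds as written at every temperature if the masses form a triangle, degenerate or not. For other masses it holds as written under condition (3.14) below. When that condition fails, a finite number of terms must be left unexpanded.

### 3.2 Splitting the diagram into pairs

For now take $\frac12<\epsilon<1$, where the sum-integral converges, and take the masses positive and small compared with $T$. Then

$$H=T^2\sum_{a_1+a_2+a_3=0}B(X_1,X_2,X_3),\qquad X_i=\omega_i^2=a_i^2+x_i,$$

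where the $a_i$ have either sign and $B$ is the $d$-dimensional vacuum setting-sun integral. The $d$-dimensional tadpole is

$$J(X)=jX^{1/2-\epsilon},\qquad j=-\frac{N}{4\pi(1-2\epsilon)},\qquad N=(\bar\mu^2e^{\gamma_E})^\epsilon\,\frac{\Gamma(\frac12+\epsilon)}{\sqrt\pi}.$$

Let $\Delta=(X_3-X_1-X_2)^2-4X_1X_2$, which is symmetric in the $X_i$. Let $\mathcal D=\Delta\,\partial/\partial X_3+2\epsilon(X_3-X_1-X_2)$. We use the standard integration-by-parts identity [12,13]

$$\mathcal DB=(1-2\epsilon)\Big[-J_1J_2+\frac{X_3-X_1+X_2}{2X_3}J_1J_3+\frac{X_3+X_1-X_2}{2X_3}J_2J_3\Big].\tag{3.6}$$

Homogeneous solutions are multiples of $|\Delta|^{-\epsilon}$. Hence two solutions that are regular at a simple zero of $\Delta$ coincide.

**Three nonzero frequencies.** Put $s_i={\rm sgn}\,a_i$, and for each pair define

$$f_{12}=s_1s_2(X_1X_2)^{-\epsilon}F(\xi_{12}),\qquad \xi_{12}=\frac12-s_1s_2\frac{X_3-X_1-X_2}{4\omega_1\omega_2}.\tag{3.7}$$

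Here $F(\xi)={}_2F_1(1,2\epsilon;1+\epsilon;\xi)$, which satisfies

$$\xi(1-\xi)F'+\epsilon(1-2\xi)F=\epsilon,\qquad F=1-2\epsilon\ln(1-\xi)+O(\epsilon^2).\tag{3.8}$$

Since $\xi_{ij}(1-\xi_{ij})=-\Delta/(16X_iX_j)$, eq. (3.8) gives

$$\mathcal Df_{ij}=-16\epsilon\,s_is_j(X_iX_j)^{1-\epsilon}\,\frac{\partial\xi_{ij}}{\partial X_3}.$$

Explicitly,

$$\mathcal Df_{12}=4\epsilon(X_1X_2)^{1/2-\epsilon},\qquad \mathcal Df_{13}=-2\epsilon(X_1X_3)^{1/2-\epsilon}\,\frac{X_3-X_1+X_2}{X_3},$$

and $f_{23}$ follows by symmetry. So $C(f_{12}+f_{23}+f_{13})$ solves (3.6) if $C=-(1-2\epsilon)j^2/4\epsilon$.

When the masses vanish, frequency conservation makes all three $\xi_{ij}$ zero, and $\Delta$ has a simple zero. Both $B$ and the $f_{ij}$ are regular near this point. Therefore

$$B=C\,(f_{12}+f_{23}+f_{13}).\tag{3.9}$$

**One zero frequency.** Let $a_3=0$, so that $a_1=-a_2$. The bubble formed by lines 1 and 2 has a spectral representation $\Pi(p^2)=\int dy\,\rho(y)/(y+p^2)$, supported on $y\ge(\omega_1+\omega_2)^2$. Thus

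$$B=J(x_3)\,\Pi(-x_3)-\int dy\,\frac{\rho(y)J(y)}{y-x_3}.$$

Call the second term, with its sign, $B_{\rm reg}$. It is analytic for $x_3<(\omega_1+\omega_2)^2$, while the first term carries the fractional power $x_3^{1/2-\epsilon}$. Separating the integer powers of $x_3$ in (3.6) gives $\mathcal DB_{\rm reg}=-(1-2\epsilon)J_1J_2$.

The function $Cf_{12}$ solves the same equation. Both are regular at the zero $x_3=(\omega_1-\omega_2)^2$ of $\Delta$, so

$$B=Cf_{12}+J(x_3)\,\Pi(-x_3).\tag{3.10}$$

### 3.3 Summing over frequencies

Each pair of nonzero frequencies $(a_1,a_2)$ belongs to exactly one triple. By (3.9) and (3.10), that triple contains $Cf_{12}$ whether or not $a_3$ vanishes. Since $f_{12}=O(|a_1a_2|^{-2\epsilon})$, the sums converge absolutely and may be rearranged:

$$H=T^2B(x_1,x_2,x_3)+\!\!\sum_{\text{bosonic lines}}\!\!2T^2J(x_3)\sum_a\Pi(-x_3)-\frac{N^2T^2}{\kappa(1-2\epsilon)}\sum_{\rm pairs}\ \sum_{a_1,a_2>0}G .\tag{3.11}$$

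The first term is present only for three bosons. In the last term we have combined the four sign choices into

$$G=(X_1X_2)^{-\epsilon}\,\frac{F(\xi_+)-F(\xi_-)}{2\epsilon},\qquad \xi_\pm=\frac12-\frac{a_1a_2\mp p_1/2}{2\omega_1\omega_2}.\tag{3.12}$$

The frequency constraint has now disappeared.

To separate the variables, set $U=(\omega_1+a_1)(\omega_2+a_2)$ and note that

$$2(\omega_1\omega_2+a_1a_2)=U+x_1x_2/U .$$

At $\epsilon=0$, eqs. (3.8) and (3.12) give

$$G=\ln\frac{2(\omega_1\omega_2+a_1a_2)+p_1}{2(\omega_1\omega_2+a_1a_2)-p_1}
=\ln\frac{(U+r_+)(U+r_-)}{(U-r_+)(U-r_-)}=2\sum_{k\ \rm odd}\frac{p_k}{k\,U^k}.\tag{3.13}$$

Every term is a function of $a_1$ times a function of $a_2$. The terms with $k\ge3$ are summable and give the corresponding terms of (3.3).

The $k=1$ term diverges and must be kept in $d$ dimensions. Appendix B.1 does this and obtains the rest of (3.3). Appendix B.2 removes the restriction to small masses.

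### 3.4 Convergence

The series (3.13) converges when $|r_\pm|<U$. Because $U>m_1m_2$, this is equivalent to

$$|x_1+x_2-x_3|<2(\omega_1\omega_2+a_1a_2).\tag{3.14}$$

It suffices to impose (3.14) on the lowest frequencies of each pair. For any masses, only finitely many $(a_1,a_2)$ can violate it. For those, one deletes their contribution from the products $\sigma_k\sigma_k$ with $k\ge3$, and keeps $G-2p_1/U$ unexpanded in (3.11). Logarithms, including those in $\beta$, are then taken of absolute values.

For a triangle, $|p_1|\le2m_1m_2$, so (3.14) always holds. Let $q=(m_1m_2/U)^2<1$, evaluated at the lowest frequencies $a_{\min}$. For $k\ge3$ we have

$$|p_k|\le2(m_1m_2)^k,\qquad \sigma_{k+2}\le\frac{\sigma_k}{(\omega+a)^2}\bigg|_{a=a_{\min}}.$$

Dropping the terms $k\ge K\ge3$ of one pair therefore changes $\kappa^2\hat H$ by at most

$$\frac{(m_1m_2)^K\,\sigma_K(x_1)\,\sigma_K(x_2)}{K(1-q)} .\tag{3.15}$$

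For two bosons of mass $2\pi T$, $q=(\sqrt2-1)^4\approx0.03$.

### 3.5 The high-temperature series

Let $Z_1=L$ and $Z_n=2\zeta_n/(4\pi T)^{n-1}$ for $n\ge3$, with an extra factor $2^n-1$ for fermions. Expanding the summands in (3.1) gives

$$\begin{aligned}
\sigma_k&=\sum_{l\ge0}\frac{k}{k+2l}\binom{k+2l}{l}Z_{k+2l}(-x)^l,\qquad
\Lambda=-\sum_{l\ge1}\frac1{2l}\binom{2l}{l}Z_{2l-1}(-x)^l,\\
\beta&=\sum_{l\ge0}(-1)^l\binom{2l}{l}Z_{2l+1}\int_0^1dv\,\big[vx_1+(1-v)x_2-v(1-v)x_3\big]^l .
\end{aligned}\tag{3.16}$$

Since $p_k$ has degree $k$ in the $x_i$, only finitely many $k$ contribute at each order. Equations (3.3) and (3.16) thus give every coefficient of the expansion.

Appendix B.2 shows that the series, ordered in powers of $1/T$, **converges when all boson masses are below $2\pi T$ and all fermion masses are below $\pi T$**. These limits are sharp, and they are the same as at one loop.

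Both extremes of temperature provide checks. At high temperature, (3.3) reproduces the $T^2$, $T$, $T^0$ and $T^{-1}$ terms of Ref. [8]. It also reproduces the constant used in Ref. [1],

$$c_H=2+4\ln3-2\ln4\pi-24\zeta'(-1)\approx5.3025 .$$

As $T\to0$ the sums become integrals. With $\ell=\ln(x/\bar\mu^2)$,

$$\sigma_1\to1-\ell,\qquad \sigma_k\to\frac{4k\,m^{1-k}}{k^2-1},\qquad\Lambda\to-x\ell .$$

For a triangle the sum over $k$ is then a Clausen series, and we recover the vacuum result [12]

$$\kappa^2\hat H\to\sum_ix_i\big(2\ell_i-\tfrac52\big)+\sum_{\rm pairs}\big[2m_1m_2\sin\theta\,{\rm Cl}_2(2\theta)-\tfrac12p_1\ell_1\ell_2\big].$$

## 4. The Abelian Higgs Model

### 4.1 The two-loop potential

Let $x=M^2=e^2\phi^2$ and $I=I(x)$. The graphs of Appendix A add up to

$$e^2\big[-d\,xH(x,x,0)-\tfrac12I^2+d\,II_0\big].$$

The counterterms are $b=\frac{10}3e^2x$ for the vector and $b=12e^2x$ for the two scalars together. Hence $A=e^2x(1-d/3)$ for the vector and $A=e^2x(6-2d)$ for the scalars. Equation (2.5) gives

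$$V^{(2)}=e^2\Big[-3x\hat H(x,x,0)-\tfrac12\hat I^2+3\hat II_0+\frac x\kappa\big(\tfrac23\hat I+4I_0\big)-\frac{2x^2}{\kappa^2}\Big].\tag{4.1}$$

Only one pair of lines has nonzero $p_k$. For all $M/T$,

$$\kappa^2\hat H(x,x,0)=\kappa T^2\Phi-8\pi TM\beta(x,0;x)-3x-2\Lambda(x)-\sum_{k\ \rm odd}\frac{x^k\sigma_k(x)^2}k .\tag{4.2}$$

At $T=0$, (4.1) becomes $e^2x^2(\frac52\ell^2-\frac{31}3\ell+\frac{71}6)/\kappa^2$, which is the known result [14].

From here on we choose $\bar\mu=4\pi e^{-\gamma_E}T$, so that the bosonic $L$ vanishes, and define $u=M/4\pi T$. In units $4\pi T=1$,

$$\begin{aligned}
\kappa\hat I&=\tfrac1{12}-u+2\zeta_3u^4-4\zeta_5u^6+\cdots,\\
\kappa^2\hat H(x,x,0)&=-\ln2u-c_0-3u^2+\tfrac83\zeta_3u^3+6\zeta_3u^4-\tfrac{24}5\zeta_5u^5+\cdots .
\end{aligned}$$

Writing $V^{(2)}=e^2T^4v(u)$, we find

$$\begin{aligned}v={}&\tfrac5{288}-\tfrac16u+\big(3\ln2u+3c_0-\tfrac19\big)u^2-\tfrac23u^3+\big(7+\tfrac13\zeta_3\big)u^4\\&-6\zeta_3u^5-\big(\tfrac{50}3\zeta_3+\tfrac23\zeta_5\big)u^6+\tfrac{52}5\zeta_5u^7+\cdots .\end{aligned}\tag{4.3}$$

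The linear term is the first Debye-mass insertion, which belongs to the ring-improved one-loop potential. After a change of scale, the $u^2$ term is the two-loop result of Ref. [1] with the Debye mass set to zero. The series converges for $u<\frac12$.

### 4.2 The vacuum shift

Let $W=[V(\phi)-V(0)]/\phi^2$. At the transition, $W=\partial_\phi W=0$. The mass parameter $\nu^2$ and the leading scalar loop add only a constant to $W$. The condition $\partial_\phi W=0$ therefore fixes $\phi/T$ in terms of the couplings at the scale $\bar\mu$.

Holding those couplings fixed and linearizing, as in Ref. [1], gives

$$\frac{\Delta\phi}\phi=-\frac\phi{\tilde m^2}\,\partial_\phi\Delta W=\frac{e^4T^2}{\kappa\tilde m^2}\,R(u),\qquad R=-u\frac d{du}\,\frac{v(u)-v(0)}{u^2}.\tag{4.4}$$

Here $\tilde m^2$ is the curvature of the one-loop potential at its broken minimum, and we assume $M\gg eT$. We measure the shift from the ring-improved one-loop value, so the linear term of $v$ is omitted. Then

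$$R=-3+\tfrac23u-\big(14+\tfrac23\zeta_3\big)u^2+18\zeta_3u^3+\big(\tfrac{200}3\zeta_3+\tfrac83\zeta_5\big)u^4-52\zeta_5u^5+\cdots .\tag{4.5}$$

The first term is the one implied by the potential of Ref. [1]. (The shift displayed in the first preprint version of that paper has the opposite sign.) For larger $u$ one inserts (4.1) and (4.2) directly into (4.4).

The shift has a gauge-invariant meaning. The jump in $\langle\Phi^\dagger\Phi\rangle$, where $\Phi$ is now the Higgs field, is $-\partial/\partial\nu^2$ of the free-energy difference between the phases [2]. At the order considered, $\nu^2$ appears only in the classical term and in a $\phi$-independent term. The jump therefore equals $\phi^2/2$, with $\phi$ the Landau-gauge VEV.

## 5. Nonabelian Theories

For SU(2) with one doublet, $x=M^2=g^2\phi^2/4$. The graphs sum to

$$g^2\Big\{\tfrac98(4d-1)\,xH(x,x,x)-\tfrac34d\,xH(x,x,0)+\big[\tfrac32(d-1)^2-\tfrac34\big]I^2+\tfrac32d\,II_0\Big\}.$$

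The counterterms are $b=-\frac{59}{12}g^2x$ for each vector and $b=\frac{27}2g^2x$ for the four scalars together. They give $A'(3)=-\frac{59}8g^2x$ for the vectors and $A'(3)=-\frac94g^2x$ for the scalars. Thus

$$V^{(2)}=g^2\Big[\tfrac{99}8x\hat H(x,x,x)-\tfrac94x\hat H(x,x,0)+\tfrac{21}4\hat I^2+\tfrac92\hat II_0+\frac x\kappa\big(\tfrac{59}4\hat I+\tfrac92I_0\big)+\frac{18x^2}{\kappa^2}\Big].\tag{5.1}$$

The new mass triangle is equilateral. For all $M/T$,

$$\kappa^2\hat H(x,x,x)=\kappa T^2\Phi-12\pi TM\beta(x,x;x)-\tfrac92x-3\Lambda(x)-3\sum_{k\ \rm odd}\cos\frac{k\pi}3\,\frac{x^k\sigma_k(x)^2}k .\tag{5.2}$$

In units $4\pi T=1$, its expansion begins

$$-\ln3u-c_0-\tfrac92u^2+10\zeta_3u^3+9\zeta_3u^4-\tfrac{126}5\zeta_5u^5+\cdots .$$

With $V^{(2)}=g^2T^4v(u)$,

$$\begin{aligned}v={}&\tfrac{13}{192}-\tfrac54u+\big(\tfrac{329}{48}-\tfrac{81}8c_0-\tfrac{99}8\ln3u+\tfrac94\ln2u\big)u^2-\tfrac{59}4u^3\\&-\big(\tfrac{495}{16}-\tfrac52\zeta_3\big)u^4+\tfrac{387}4\zeta_3u^5+\big(\tfrac{1019}8\zeta_3-5\zeta_5\big)u^6-\tfrac{5181}{20}\zeta_5u^7+\cdots .\end{aligned}\tag{5.3}$$

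The $u^2$ term again agrees with Ref. [1]. The argument of section 4.2 gives

$$\begin{aligned}\frac{\Delta\phi}\phi=\frac{g^4T^2}{\kappa\tilde m^2}\Big[&\tfrac{81}{32}+\tfrac{59}{16}u+\big(\tfrac{495}{32}-\tfrac54\zeta_3\big)u^2-\tfrac{1161}{16}\zeta_3u^3\\&-\big(\tfrac{1019}8\zeta_3-5\zeta_5\big)u^4+\tfrac{5181}{16}\zeta_5u^5+\cdots\Big].\end{aligned}\tag{5.4}$$

The constant $\frac{81}{32}$ is the Arnold–Espinosa shift for $M\gg gT$.

## 6. Fermions and the Minimal Standard Model

Let $w=M_W^2$, $z=M_Z^2$ and $t=m_t^2$, and neglect the other Yukawa couplings. The electroweak bosonic graphs of Appendix A give

$$\begin{aligned}\phi^2V_{\rm b}={}&\frac{(4w-z)\big[z^2+(8d-4)wz+4dw^2\big]}{2z}H(w,w,z)+\frac{2dw^2(3z-4w)}zH(w,w,0)\\&-dz^2H(z,z,0)+\Big[4d(d-1)\frac{w^2}z-4(d-1)w-z\Big]I_wI_z+\Big[2d(d-2)w+\frac z2\Big]I_w^2\\&-\frac z2I_z^2+\Big[4d(d-1)\frac{w(z-w)}z+4dw\Big]I_wI_0+2dzI_zI_0 .\end{aligned}\tag{6.1}$$

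All three setting-sun diagrams have triangular masses, so (3.3) applies as written at every temperature.

For the fermionic graphs, the first two arguments of $H$ denote fermions. Define

$$K(x_1,x_2,x_3)=I(x_1)I(x_2)-[I(x_1)+I(x_2)]\,I(x_3)+(x_1+x_2-x_3)H(x_1,x_2,x_3).$$

Then

$$\begin{aligned}V_{\rm f}={}&\sum_{V,f}\Big[\tfrac12(d-1)(g_L^2+g_R^2)K(x_f,x_f,x_V)-2(d+1)g_Lg_R\,x_fH(x_f,x_f,x_V)\Big]\\&+\tfrac12(d-1)g^2\sum_{\rm doublets}K(x_{\rm up},0,w)\\&+\frac{3t}{\phi^2}\Big\{K(t,t,0)+K(t,t,z)+2K(t,0,w)\\&\qquad\quad+2t\big[H(t,t,0)-H(t,t,z)\big]+2I_t(I_z+2I_w-3I_0)\Big\}.\end{aligned}\tag{6.2}$$

Here $V$ runs over the $Z$, the photon and the gluons, with chiral couplings $g_{L,R}$. The sums include color. For the gluons, $g_L^2=g_R^2=g_Lg_R=\frac43g_s^2$ per quark color.

As a check on (6.1) and (6.2), all the $A_i(3)$ vanish with the standard one-loop counterterms. Equations (2.5) and (3.3) now give the renormalized potential for arbitrary masses. Its high-temperature series converges for $M_Z<2\pi T$ and $m_t<\pi T$.

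For example, the QCD correction to the top loop is

$$g_s^2\Big[8\hat I_t^2-16\hat I_tI_0-16t\hat H(t,t,0)+\frac{16t}\kappa(\hat I_t-I_0)\Big],$$

where, for any $m_t/T$ and with fermionic sums,

$$\kappa^2\hat H(t,t,0)=-\tfrac16\kappa T^2\ln2-3t-2\Lambda(t)-\sum_{k\ \rm odd}\frac{t^k\sigma_k(t)^2}k .$$

## 7. Size of the New Terms

In decimals, the bracket in (5.4) is

$$2.531+3.688u+13.97u^2-87.2u^3-147.9u^4+335.8u^5+\cdots .$$

It equals about $2.86$ at $M=T$ and about $3.06$ at $M=2T$. These values exceed the leading high-temperature value by 13% and 21%, for our choice of $\bar\mu$.

At $M=2T$ the $u^2$ and $u^3$ terms are each about $0.35$ and nearly cancel. Keeping the first without the second would overshoot the correction by about three quarters. At $M=2\pi T$ the power series stops converging, whereas the bound (3.15) on the factorized series still falls by a factor of more than thirty with each term.

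## Appendix A. Results for Two-Loop Diagrams

The bosonic reductions are those in Appendix A of Ref. [1], with massless scalars. We keep the exact $d$ dependence and the field-independent terms. Define

$$Y(x,y)=(x+y)^2H(x,y,0)+(x+y)I_xI_y-(x+3y)I_yI_0-(y+3x)I_xI_0 .$$

With S, V and $\eta$ denoting scalar, vector and ghost lines,

$$\begin{aligned}
D_{SSV}(x)&=-4D_{\eta\eta V}(x)=xH(x,0,0)+2I_xI_0-I_0^2,\qquad D_{SV}(x)=-2dI_xI_0,\\
D_{SVV}(x,y)&=4(d-1)H(x,y,0)+\frac{Y(x,y)-Y(x,0)-Y(y,0)}{xy},\\
D_{VV}(x,y)&=2\mathcal L_{xy}-2(d^2-d+1)I_xI_y .
\end{aligned}$$

The tensor integral $\mathcal L_{xy}$ cancels in the sum of graphs. With $\alpha=2d-\frac32$,

$$\begin{aligned}D_{VVV}(w,w,z)={}&\frac{(z-4w)[z^2+(8d-4)wz+4dw^2]}{4w^2}H(w,w,z)-\mathcal L_{ww}-2\mathcal L_{wz}\\
&-\frac{(z-w)^2[w^2+(4d-2)wz+z^2]}{2w^2z}H(w,z,0)+\frac{w^2}{2z}H(w,0,0)+\frac{z^3}{4w^2}H(z,0,0)\\
&+\Big[3d-1-\frac{\alpha z}w-\frac{z^2}{4w^2}\Big]I_w^2+\Big[2d+1+\alpha\frac{z-w}w-\frac w{2z}\Big]I_wI_z\\
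&+\Big[\alpha\frac{z-w}w+\frac w{2z}+\frac{z^2}{2w^2}\Big]I_wI_0+\Big[\frac w{2z}-\alpha\frac{z-w}w\Big]I_zI_0-\Big[\frac w{2z}+\frac{z^2}{4w^2}\Big]I_0^2 .\end{aligned}$$

The Abelian sum is $-\frac12e^2[D_{SSV}+D_{SV}+\frac12xD_{SVV}]$. The electroweak sum is

$$\begin{aligned}V_{\rm b}=-\sum_{V=Z,\gamma}g_V^2\Big\{&\tfrac12D_{VVV}(w,w,x_V)+\tfrac12D_{VV}(w,x_V)+D_{\eta\eta V}(x_V)\\&+\frac{(x_V-w)^2}{4w}D_{SVV}(w,x_V)+\frac{(2w-x_V)^2}{8w^2}[D_{SSV}+D_{SV}](x_V)\Big\}\\
-g^2\Big\{&\tfrac14D_{VV}(w,w)+2D_{\eta\eta V}(w)+\tfrac12[D_{SSV}+D_{SV}](w)+\frac w8D_{SVV}(w,w)\Big\}\\
-\frac{g^2z}{8w}\Big\{&[D_{SSV}+D_{SV}](z)+\frac z2D_{SVV}(z,z)\Big\},\end{aligned}$$

with $g_Z^2=g^2w/z$ and $g_\gamma^2=g^2-g_Z^2$. The $1/x_V$ terms cancel inside the first braces, so the photon limit $x_\gamma\to0$ is smooth. Collecting terms gives (6.1), and setting $z=w$ gives the SU(2) result.

For fermions, the $\delta_{\mu\nu}$ part of the vector propagator gives the first two lines of (6.2). Its longitudinal part adds $[\mathcal P(x_V)-\mathcal P(0)]/x_V$, where

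$$\mathcal P_Z(y)=\frac{3tz}{\phi^2}\big[K(t,t,y)-2tH(t,t,y)+2I_tI_y\big],\qquad
\mathcal P_W(y)=\frac{6tw}{\phi^2}\big[K(t,0,y)+2I_tI_y\big].$$

Exchange of the Higgs boson (upper sign) and the neutral Goldstone boson (lower sign) gives $(3t/\phi^2)[K(t,t,0)\pm2tH(t,t,0)]$. The charged Goldstone boson gives $(6t/\phi^2)K(t,0,0)$. These contributions add up to the braces in (6.2).

## Appendix B. Completion of the Derivation

### B.1 The limit $\epsilon\to0$

The difference $F(\xi_+)-F(\xi_-)$ is odd in $p_1/a_1a_2$ at fixed $\omega_i/a_i$. Hence $(a_1a_2)^{1+2\epsilon}G$ is analytic in $1/a_1^2$ and $1/a_2^2$, including at the origin. Define

$$h(a)=\omega^{-1-2\epsilon}\frac{F'(\xi_0)}{2\epsilon},\qquad \xi_0=\frac12\Big(1-\frac a\omega\Big).$$

As $a_2\to\infty$ we have $a_2^{1+2\epsilon}G\to\frac12p_1h(a_1)$. As $a\to\infty$ we have $a^{1+2\epsilon}h\to1/(1+\epsilon)$. Therefore

$$G=\tfrac12(1+\epsilon)\,p_1\,h(a_1)h(a_2)+O\big((a_1a_2)^{-3-2\epsilon}\big).$$

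The remainder is summable uniformly near $\epsilon=0$. There $h=2/(\omega+a)$, so the remainder consists exactly of the $k\ge3$ terms of (3.13).

The first term is a product of single sums, which we continue in $\epsilon$ using

$$4\pi NT\sum_aa^{-1-2\epsilon}=\frac1\epsilon+L+O(\epsilon).\tag{B.1}$$

Put

$$\sigma(x)=4\pi(1+\epsilon)NT\sum_ah=\frac1\epsilon+\sigma_1(x)+O(\epsilon),\qquad \chi=\frac1{(1-2\epsilon)(1+\epsilon)}=1+\epsilon+3\epsilon^2+\cdots .$$

The two pairs that contain line $i$ have values of $p_1$ adding to $2x_i$. The contribution $H_1$ of the first term to (3.11) is therefore

$$\kappa^2H_1=-\frac\chi2\sum_{\rm pairs}p_1\sigma\sigma=\frac{\chi\sum_ix_i}{2\epsilon^2}-\frac1\epsilon\sum_i\chi x_i\sigma(x_i)-\frac12\sum_{\rm pairs}p_1\sigma_1\sigma_1+O(\epsilon).\tag{B.2}$$

Equation (3.8) implies $\frac12xh=\omega^{1-2\epsilon}-a\omega^{-2\epsilon}F(\xi_0)$. The first piece sums to the non-static tadpole $I_{\rm ns}=2Tj\sum_a\omega^{1-2\epsilon}$, so

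$$-\chi x\sigma=\kappa I_{\rm ns}(x)+\frac{8\pi NT}{1-2\epsilon}\sum_aa\,\omega^{-2\epsilon}F(\xi_0).\tag{B.3}$$

We need the last summand both at large $a$ and at small $\epsilon$:

$$\Big(\frac a\omega\Big)^{2\epsilon}F(\xi_0)=1-\frac{\epsilon(1+2\epsilon)}{2(1+\epsilon)}\frac x{a^2}+O\Big(\frac\epsilon{a^4}\Big)=1-2\epsilon\ln\frac{\omega+a}{2a}+O(\epsilon^2).$$

The constant term sums exactly to $-\kappa I(0)$. The $x/a^2$ term follows from (B.1), and the rest converges. The last term of (B.3) is thus

$$-\kappa I(0)-x-\epsilon[3x+\Lambda(x)]+O(\epsilon^2).$$

Substituting in (B.2) gives

$$\begin{aligned}\kappa^2H_1={}&\frac\kappa\epsilon\sum_i\big[I_{\rm ns}(x_i)-I_i(0)\big]+\frac{\sum_ix_i}2\Big(\frac1{\epsilon^2}-\frac1\epsilon\Big)\\&-\sum_i\big[\tfrac32x_i+\Lambda(x_i)\big]-\frac12\sum_{\rm pairs}p_1\sigma_1\sigma_1 .\end{aligned}\tag{B.4}$$

Next consider the second term of (3.11). At large $a$, $\Pi\to Na^{-1-2\epsilon}/8\pi$. At $\epsilon=0$,

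$$\Pi(-x_3)=\frac1{4\pi m_3}\,{\rm artanh}\frac{m_3}{\omega_1+\omega_2}.$$

By (B.1), each bosonic line contributes $TJ(x_3)(1/\epsilon+\beta)/\kappa$. The pole completes $I_{\rm ns}$ to the full tadpole in (2.2). The finite part is the $\beta$ term of (3.3).

What remains is $-\sum_iI_i(0)/\kappa\epsilon$, together with the static diagram if all lines are bosonic. We use

$$\kappa B(x_1,x_2,x_3)=\frac1{4\epsilon}+\ln\frac{\bar\mu}{m_1+m_2+m_3}+\frac12,\qquad I_0=\frac{T^2}{12}\Big[1+\epsilon\big(L-2\gamma_E+2-24\zeta'(-1)\big)\Big].$$

The fermionic $I(0)$ equals $(2^{2\epsilon-1}-1)I_0$. The poles cancel in both cases and leave $T^2\Phi/\kappa$. This proves (3.3) for small masses.

### B.2 Arbitrary masses and the radius of convergence

Write (3.3) with the $k\ge3$ terms left as the double sum of $G-2p_1/U$. In it, each signed pair of frequencies contributes to $\hat H$ the logarithm

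$$\frac{T^2}{2\kappa}s_1s_2\ln|Q_{12}|,\qquad Q_{12}=2\omega_1\omega_2+s_1s_2(X_3-X_1-X_2).$$

An individual $Q$ can vanish, but the singularity cancels within its triple. Let $S=\omega_1+\omega_2+\omega_3$. If $s_1=s_2=-s_3$, then

$$Q_{13}=S(\omega_1+\omega_3-\omega_2),\qquad Q_{23}=S(\omega_2+\omega_3-\omega_1),\qquad Q_{12}=Q_{13}Q_{23}/S^2,$$

so the three logarithms add up to $-(T^2/\kappa)\ln S$. If $a_3=0$, then $Q_{12}=(\omega_1+\omega_2)^2-x_3$. Its logarithm combines with the artanh in $\beta$ to give the same expression.

In a bounded range of masses, only finitely many $Q$ can vanish. Regroup the triples that contain them. The other terms are analytic and converge uniformly. The whole expression is therefore real-analytic for all positive masses, as is $\hat H$, and the two agree everywhere. Massless lines follow by continuity. Expanding the logarithms that satisfy (3.14) gives the statements of section 3.4.

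Finally, scale $m_i\to\tau m_i$ with complex $\tau$, and suppose that $|\tau|m_i$ is below the lowest positive frequency of every line. We show that $\hat H-T^2\Phi/\kappa$ is analytic in this disc.

Every non-static $\omega$ has $|\arg\omega|<\pi/4$. Hence $\sigma_1$ and $\Lambda$ are analytic, and $|Q_{12}|\ge2|a_1a_2|-|\tau^2p_1|$. Again only finitely many triples need regrouping, and it is enough to show that their $S$ does not vanish.

For three nonzero frequencies, ${\rm Re}\,S>0$. For $a_3=0$ we have $S=\omega_1+\omega_2+\tau m_3$, which also has positive real part if $m_3=0$. Otherwise, with $a=|a_1|$, a zero of $S$ would require

$$\tau^4\Delta(x_1,x_2,x_3)=4a^2\tau^2x_3,$$

so that $\tau^2$ is real. For imaginary $\tau$, ${\rm Re}\,S>0$. For real $\tau$, $S\ge2a-|\tau|m_3>0$, because $2a\ge2\pi T$. Thus $S$ has no zero in the disc, and the high-temperature series converges there.

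The disc cannot be enlarged. From (3.3) and (3.5),

$$\frac{\partial\hat H}{\partial\ln\bar\mu^2}=\frac1\kappa\sum_i\hat I(x_i)-\frac1{\kappa^2}\sum_ix_i .$$

The tadpoles contain the square roots $\sqrt{a_{\min}^2+\tau^2x_i}$, all with the same sign, and at least one of them branches on the boundary of the disc. So $\hat H$ is singular there for every $\bar\mu$, with at most one exception.
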